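\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
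\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Yoshioka's Lie algebra action]
{A short proof of Yoshioka's Lie algebra action on the homology of moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshioka's theorem that exceptional bundles on a $K3$ surface generate an action of a Kac--Moody algebra on the homology of moduli spaces of stable sheaves of minimal degree. An identity in $K$-theory replaces the transversality arguments. The proof needs no condition on the Cartan matrix. We also correct a sign in the definition of the generators.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,H)$ be a polarized complex $K3$ surface, or more generally a polarized smooth surface with numerically trivial canonical class. Twist the degree by a class $G\in K(X)$, and consider the moduli spaces $M_H(v)$ of stable sheaves whose twisted degree has the least positive value. An exceptional bundle $E$ of twisted degree $0$ defines a correspondence between $M_H(v-v(E))$ and $M_H(v)$. These correspondences were studied by Markman \cite{Ma} and Yoshioka \cite{Y1}. Nakajima \cite{N3} showed that they give an action of $\mathfrak{sl}_2$ on $\bigoplus_v H_*(M_H(v),\bC)$. Yoshioka \cite[Thm.~3.1]{Y2} extended this to several bundles $E_1,\dots,E_n$ and the Kac--Moody algebra with Cartan matrix $(-\langle v(E_i),v(E_j)\rangle)$. He assumed that the $v(E_i)$ define a negative definite lattice, or an affine lattice whose null root is not orthogonal to $v$.

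Yoshioka compares $e_if_j$ with $f_je_i$ by showing that both are transverse intersections. This rests on the deformation theory of coherent systems and on a theory of universal extensions and divisions. The assumption on the lattice is made so that these exist. The commutator $[e_i,f_i]$ is then found by two excess intersection computations. For finite type, DeHority \cite{DeH} obtains related actions from local models by quiver varieties, to which Nakajima's theorem \cite{N1} applies.

In this note we prove the relations without any of these tools, and for an arbitrary lattice (Theorem \ref{thm:action}). Apart from a diagonal when $i=j$, the two products $e_if_j$ and $f_je_i$ are carried by one scheme, which parametrizes triangles
\[
E_j\oplus E_i\to\bE\to\bE'\to (E_j\oplus E_i)[1]
\]
with $\bE$ and $\bE'$ stable. Each product presents this scheme as the zero locus of a section of a vector bundle. By a formula in Fulton's book, the resulting cycle depends only on the virtual tangent class. By bilinearity, this class is $-\RHom(\bE',\bE)$ plus the same constant in both presentations. So the two cycles agree, whether or not the intersections are transverse (Proposition \ref{prop:key}). The multiplicity of the diagonal is a coefficient of $(1+t)^{-2}$. No result of \cite{Y2} or of Nakajima is used.

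One correction to the statement is needed. With the signs of \cite{Y2}, the operators $e_i$ and $f_j$ anticommute when $\langle v(E_i),v(E_j)\rangle$ is odd. We therefore multiply the correspondences by signs of the kind used by Frenkel and Kac \cite{FK}; see also \cite{N2}. Example \ref{ex:sign} shows that the uncorrected relation fails. All references to \cite{Y2} are to the arXiv version of May 2006, which we have not compared with the published one.

Much of the framework is due to others. The plan of comparing two convolutions away from the diagonal, and of deducing the Serre relations from local nilpotence, is Nakajima's \cite{N1,N3}. The identification of the two fibre products appears in \cite{Y2}. The two descriptions of a correspondence and the codimension of the Brill--Noether strata go back to \cite{Ma,Y1}; see \cite{AT} for an account with twisted families. The tilted category of section \ref{subsect:tilt} is that of \cite{Br}, and Lemma \ref{lem:simple} is due to Huybrechts \cite{Hu2}. Siebert \cite{Si} showed that a virtual class depends only on the scheme and a class in $K$-theory. In other settings, Hecke correspondences have been treated by virtual or derived methods in \cite{Ne,DPS,JL}, and a diagonal multiplicity is computed from virtual degrees in \cite{Zh}. Our contribution is to combine these ideas so that transversality, and with it the assumption on the lattice, drops out.

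\section{Stable complexes of minimal degree}\label{sect:moduli}

{\it Notation.}
Schemes are of finite type over $\bC$. The surface $X$ is smooth and projective, $K_X$ is numerically trivial, $H$ is ample, and $G\in K(X)$ has positive rank. For an object $\bE$ of the bounded derived category $\mathbf{D}(X)$, its \emph{degree} is $\deg_G\bE:=(c_1(G^\vee\otimes\bE),H)$. The degrees form a group $d\bZ$ with $d>0$, and $\mu$-stability may be tested with the slope $\deg_G/\rk$. The Mukai vector is $v(\bE):=\ch(\bE)\sqrt{\td_X}$, and the Mukai pairing satisfies $\langle v(\bE),v(\bE')\rangle=-\chi(\bE,\bE')$.

As in \cite{Y2}, we fix pairwise non-isomorphic $\mu$-stable vector bundles $E_1,\dots,E_n$ with
\begin{equation}\label{eq:exceptional}
\deg_G E_i=0,\qquad E_i\otimes K_X\cong E_i,\qquad \Ext^1(E_i,E_i)=0.
\end{equation}
Put $v_i:=v(E_i)$. Stability and Serre duality give $\langle v_i^2\rangle=-2$, and $\langle v_i,v_j\rangle\ge0$ for $i\ne j$.

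\begin{defn}[\cite{Y2}]\label{defn:stable}
An object $\bE\in\mathbf{D}(X)$ is a \emph{stable complex} if it has degree $d$, if
\begin{equation}\label{eq:amplitude}
H^k(\bE\otimes^{\mathbf L}\bC_P)=0\qquad(k\ne-1,0,\ P\in X),
\end{equation}
and if it is of one of the following two kinds.
\begin{enumerate}
\item $\bE$ is a $\mu$-stable torsion free sheaf or a purely $1$-dimensional sheaf.
\item $H^{-1}(\bE)$ is $\mu$-stable of positive rank, and $H^0(\bE)$ has finite length.
\end{enumerate}
\end{defn}

Condition \eqref{eq:amplitude} says that $\bE$ is represented by a complex of vector bundles in degrees $-1,0$. In particular $H^{-1}(\bE)$ is locally free. The complexes of the second kind are exactly those for which $\mathbf{R}\mathcal{H}om(\bE,\cO_X)[1]$ is a $\mu$-stable torsion free sheaf. A purely $1$-dimensional sheaf of degree $d$ has rank one on an integral curve, since $d$ is minimal. Hence it is stable.

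\subsection{Lemmas on a tilted category}\label{subsect:tilt}

Let $\mathsf T$ consist of the sheaves all of whose non-zero torsion free quotients have positive degree. Let $\mathsf F$ consist of the torsion free sheaves all of whose subsheaves have degree $\le0$. By the Harder--Narasimhan filtration this is a torsion pair. Hence
\[
\cA:=\{A\in\mathbf D(X)\mid H^{-1}(A)\in\mathsf F,\ H^0(A)\in\mathsf T,\ H^k(A)=0\text{ for }k\ne-1,0\}
\]
is the heart of a bounded $t$-structure \cite{HRS}. The degree is additive and non-negative on $\cA$. An object $A\in\cA$ has degree $0$ if and only if $\deg_G H^{-1}(A)=0$ and $H^0(A)$ has finite length. For example, $\bC_P$ and $E_i[1]$ are objects of $\cA$ of degree $0$.

\begin{lem}\label{lem:stable}
An object $\bE$ of degree $d$ is stable if and only if it lies in $\cA$ and has no non-zero subobject of degree $0$.
\end{lem}

\begin{proof}
The last condition means that $\Hom(A,\bE)=0$ for all $A\in\cA$ of degree $0$. We have $H^{k-2}(\bE\otimes^{\mathbf L}\bC_P)\cong\Ext^k(\bC_P,\bE)$. So for $\bE\in\cA$, condition \eqref{eq:amplitude} means that $\Hom(\bC_P,\bE)=0$ for all $P$.

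Let $\bE$ be stable. Then $\bE\in\cA$. If $A\in\cA$ has degree $0$, then $\Hom(H^0(A),\bE)=0$ by the preceding remark. Quotients of $H^{-1}(A)$ have degree $\ge0$, while non-zero subsheaves of $H^{-1}(\bE)$ have negative degree. Hence $\Hom(H^{-1}(A)[1],\bE)=0$, and so $\Hom(A,\bE)=0$.

Conversely, suppose that $\bE\in\cA$ has no non-zero subobject of degree $0$. Then \eqref{eq:amplitude} holds. Assume first that $H^{-1}(\bE)\ne0$. Each non-zero subsheaf $F\subset H^{-1}(\bE)$ gives a non-zero map $F[1]\to\bE$ in $\cA$, so $\deg_GF\le-d$. It follows that $H^{-1}(\bE)$ has degree exactly $-d$ and is $\mu$-stable, and that $H^0(\bE)$ has finite length.

Assume next that $\bE$ is a sheaf. It has no non-zero subsheaf of finite length, which settles the case of rank $0$. If $\rk\bE>0$, every non-zero torsion free quotient of $\bE$ has degree $\ge d$. So the torsion subsheaf has degree $0$ and vanishes, and $\bE$ is $\mu$-stable.
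\end{proof}

\begin{lem}\label{lem:simple}
$E_i[1]$ is a simple object of $\cA$.
\end{lem}

\begin{proof}
Let $0\to A\to E_i[1]\to A'\to0$ be exact in $\cA$. Then $A$ has degree $0$, $H^0(A')=0$, and
\[
0\to H^{-1}(A)\to E_i\to H^{-1}(A')\to H^0(A)\to0
\]
is exact. Thus $H^{-1}(A)$ is a saturated subsheaf of $E_i$ of degree $0$, so it is $E_i$ or $0$. In the first case $H^{-1}(A')$ is torsion free of finite length, so $A'=0$. In the second case the sequence splits, because $E_i$ is locally free and $H^0(A)$ has finite length. Then $H^0(A)$ is torsion free, so $A=0$.
\end{proof}

Let $I=(i_1,\dots,i_k)$ be a sequence of indices, and put $F:=\bigoplus_{a}E_{i_a}$. We call a morphism $F\to\bE$ or $\bE'\to F[1]$ \emph{non-degenerate} if, for each $i$, its components with $i_a=i$ are linearly independent.

\begin{lem}\label{lem:hecke}
For an exact triangle $F\xrightarrow{\phi}\bE\to\bE'\xrightarrow{\xi}F[1]$, the following are equivalent.
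\begin{enumerate}
\item $\bE$ and $\bE'$ are stable.
\item $\bE'$ is stable and $\xi$ is non-degenerate.
\item $\bE$ is stable and $\phi$ is non-degenerate.
\end{enumerate}
In this case $0\to\bE\to\bE'\to F[1]\to0$ is exact in $\cA$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:simple}, $F[1]$ is semisimple. Let $\bE'$ be stable. Then $\bE\in\cA$ if and only if $\xi$ is an epimorphism, that is, if and only if $\xi$ is non-degenerate. In that case $\bE$ is a subobject of $\bE'$, and it is stable by Lemma \ref{lem:stable}.

Let $\bE$ be stable. Then $\bE'$ is an extension of $F[1]$ by $\bE$ in $\cA$. A subobject of $\bE'$ of degree $0$ meets $\bE$ trivially, so it embeds in $F[1]$. Hence $\bE'$ is stable if and only if
\[
\Hom(E_i[1],\bE')=\ker\bigl(\Hom(E_i,F)\xrightarrow{\phi}\Hom(E_i,\bE)\bigr)
\]
vanishes for all $i$. This says that $\phi$ is non-degenerate.
\end{proof}

If $\bE$ is stable, then $\Ext^k(E_i,\bE)=\Ext^{k+1}(E_i[1],\bE)$ vanishes for $k<0$ by Lemma \ref{lem:stable}. Its Serre dual is $\Ext^{1-k}(\bE,E_i[1])$, which vanishes for $k>1$ because both objects lie in $\cA$. Thus
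\begin{equation}\label{eq:vanishing}
\Ext^k(E_i,\bE)=\Ext^k(\bE,E_i[1])=0\qquad(k\ne0,1).
\end{equation}

\subsection{Standard facts on moduli spaces and zero schemes}\label{subsect:facts}

From now on $v$ runs over a set of Mukai vectors of degree $d$ which is closed under adding $\pm v_i$. Let $M(v)=M_H(v)$ be the moduli space of stable complexes with Mukai vector $v$. A \emph{family} over $B$ is a perfect complex on $B\times X$ whose derived fibres are stable. If $\rk v\ge0$, it is a $B$-flat sheaf \cite[Lem.~3.31]{Hu1}. If $\rk v<0$, the same holds for its shifted dual. So $M(v)$ is a moduli space of stable sheaves. It is projective, since semistability implies stability when the degree is minimal.

We keep the standing assumption of \cite{Y2}, which is automatic if $K_X\cong\cO_X$:
\begin{equation}\label{eq:trace}
\operatorname{tr}:\Ext^2(\bE,\bE)\to H^2(X,\cO_X)\text{ is bijective for all }\bE\in M(v).
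\end{equation}
There is a universal family $\cU$ on $M(v)\times X$, twisted by a Brauer class from $M(v)$ \cite[sect.~3.3]{Ca}. Let $p$ denote the projection along $X$. By \eqref{eq:trace}, $M(v)$ is empty or smooth of pure dimension
\[
\nu(v):=\langle v^2\rangle+1+p_g,
\]
with tangent bundle $\Ext^1_p(\cU,\cU)$ \cite[sect.~4.5, 10.2]{HL}. Write $\chi_p(\ ,\ )$ for the class of $\RHom_p(\ ,\ )$ in the Grothendieck group of vector bundles on the base. The bundles $\Hom_p(\cU,\cU)$ and $\Ext^2_p(\cU,\cU)$ are trivial, so
\begin{equation}\label{eq:tangent}
T_{M(v)}=(1+p_g)-\chi_p(\cU,\cU).
\end{equation}

We also need three facts from \cite{Fu}. Let $Y$ be smooth of pure dimension, and let $Z$ be the zero scheme of a section of a vector bundle $N$ on $Y$. Denote the localized top Chern class by $[Z]^\vir:=0_N^![Y]\in A_{\dim Y-\rk N}(Z)$.
\begin{enumerate}
\item[(F1)] The image of $[Z]^\vir$ in $A_*(Y)$ is $c_{top}(N)\cap[Y]$. If $\dim Z\le\dim Y-\rk N$, then $[Z]^\vir=[Z]$ \cite[Prop.~14.1]{Fu}.
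\item[(F2)] The operation $0_N^!$ commutes with restriction to open sets, with exterior products, and with other refined Gysin maps \cite[Thm.~6.2, Thm.~6.4, Ex.~6.5.2]{Fu}.
\item[(F3)] $[Z]^\vir$ is determined by the scheme $Z$ and the class $\tau:=(T_Y-N)|_Z$. Indeed
\[
[Z]^\vir=\{c(N)\cap s(Z,Y)\}_{\rk\tau}=\{c(\tau)^{-1}\cap c_F(Z)\}_{\rk\tau},
\]
and $c_F(Z):=c(T_Y)\cap s(Z,Y)$ is independent of the embedding \cite[Prop.~6.1(a), Ex.~4.2.6]{Fu}.
\end{enumerate}

\subsection{Coherent systems and their two presentations}\label{subsect:systems}

Let $C=[V\to W]$ be a complex of vector bundles in degrees $0,1$ on a smooth scheme, and let $\bP(V)$ be the bundle of lines in $V$. We write $\bP(C)\subset\bP(V)$ for the zero scheme of the induced section of $W(1)$. It represents line bundles with a fibrewise non-zero morphism to the pull-back of $C$. Tensoring $C$ by a line bundle changes neither $\bP(V)$ nor $W(1)$ nor the section. So the construction also applies to twisted $C$, and $W(1)$ is then an ordinary vector bundle.

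By \eqref{eq:vanishing}, the perfect complexes
\[
C_i:=\RHom_p(\cO\boxtimes E_i,\cU),\qquad C_i':=\RHom_p(\cU,\cO\boxtimes E_i[1])
\]
on $M(v)$ have this form: take locally free resolutions and truncate. Their ranks are $-\langle v_i,v\rangle$ and $\langle v_i,v\rangle$. For $I=(i_1,\dots,i_k)$, put $v':=v-\sum_av_{i_a}$ and
\begin{align*}
Z_I(v)&:=\bP(C_{i_1})\times_{M(v)}\dots\times_{M(v)}\bP(C_{i_k}),\\
Z'_I(v)&:=\bP(C'_{i_1})\times_{M(v')}\dots\times_{M(v')}\bP(C'_{i_k}).
\end{align*}
Only $k=1,2$ will be used. Write $[V_a\to W_a]$ for the complexes in either product. The product is the zero scheme of a section of $N=\bigoplus_aW_a(1)$ on the fibre product $Y$ of the $\bP(V_a)$. Since $Y$ is smooth, this defines $[Z_I(v)]^\vir$ and $[Z'_I(v)]^\vir$.

A $B$-point of $Z_I(v)$ consists of a family $\cE$, line bundles $L_1,\dots,L_k$ on $B$, and a morphism
\[
\phi:\cF:=\textstyle\bigoplus_aL_a\boxtimes E_{i_a}\to\cE
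\]
whose components are fibrewise non-zero. A $B$-point of $Z'_I(v)$ consists likewise of $\cE'$, the $L_a$, and $\xi:\cE'\to\cF[1]$. These data are taken up to isomorphism and up to tensoring all of them by one line bundle. Tensoring by $L_1^{-1}$ removes both this ambiguity and the Brauer twist. Let $Z_I(v)^\circ$ and $Z'_I(v)^\circ$ be the open subschemes where $\phi$, respectively $\xi$, is non-degenerate.

\begin{prop}\label{prop:key}
Completing $\phi$ or $\xi$ to an exact triangle
\begin{equation}\label{eq:triangle}
\cF\xrightarrow{\phi}\cE\to\cE'\xrightarrow{\xi}\cF[1]
\end{equation}
gives an isomorphism $Z_I(v)^\circ\cong Z'_I(v)^\circ$. It identifies the restrictions of $[Z_I(v)]^\vir$ and $[Z'_I(v)]^\vir$.
\end{prop}

\begin{proof}
Either of $\phi$ and $\xi$ determines the triangle up to isomorphism, compatibly with base change. By Lemma \ref{lem:hecke}, both open subschemes therefore represent the isomorphism classes of triangles \eqref{eq:triangle} in which $L_1=\cO$ and both $\cE$ and $\cE'$ are families of stable complexes. This gives the isomorphism, and it preserves the universal triangle.

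By \eqref{eq:tangent} and the Euler sequences, the classes $T_Y-N$ of the two presentations are
\begin{align*}
\tau&=(1+p_g-k)-\chi_p(\cE,\cE)+\chi_p(\cF,\cE),\\
\tau'&=(1+p_g-k)-\chi_p(\cE',\cE')+\chi_p(\cE',\cF[1]).
\end{align*}
By \eqref{eq:triangle}, both equal $(1+p_g-k)-\chi_p(\cE',\cE)$. Now apply (F3).
\end{proof}

For $k=1$ non-degeneracy is automatic. We obtain the moduli space of coherent systems denoted by $\fP^{(1)}_{E_i}(v)$ in \cite{Y2}:
\[
\fP_i(v):=Z_{(i)}(v)\cong Z'_{(i)}(v).
\]
It has projections $\pi$ to $M(v)$ and $\varpi$ to $M(v-v_i)$.

\begin{lem}\label{lem:dimension}
Both virtual classes on $\fP_i(v)$ equal its fundamental class.
\end{lem}

\begin{proof}
Put $m:=\langle v_i,v\rangle$. By (F1), it suffices to show that $\dim\fP_i(v)\le\nu(v)-m-1$. Let $M(v)_l$ be the locus where $\dim\Hom(E_i,\bE)=l$. We prove, for all $v$ and by induction on $l$, that
\begin{equation}\label{eq:BN}
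\dim M(v)_l\le\nu(v)-l(l+m).
\end{equation}
The case $l=0$ is trivial. Let $l\ge1$ and $M(v)_l\ne\emptyset$. Then $l+m=\dim\Ext^1(E_i,\bE)\ge0$. Since $\Ext^1(E_i,E_i)=0$, the map $\varpi$ sends $\pi^{-1}(M(v)_l)$ into $M(v-v_i)_{l-1}$. Over this locus its fibres $\bP(\Hom(\bE',E_i[1]))$ have dimension $l+m$, because $\langle v_i,v-v_i\rangle=m+2$. As $\nu(v-v_i)=\nu(v)-2m-2$, the induction hypothesis gives
\begin{align*}
\dim\pi^{-1}(M(v)_l)&\le\nu(v)-2m-2-(l-1)(l+m+1)+(l+m)\\
&=\nu(v)-m-1-(l-1)(l+m).
\end{align*}
Subtracting the dimension $l-1$ of the fibres of $\pi$, we get \eqref{eq:BN}. The same inequality proves the lemma, since $(l-1)(l+m)\ge0$.
\end{proof}

\section{The action of the Kac--Moody algebra}\label{sect:action}

The cycle $(\varpi,\pi)_*[\fP_i(v)]$ on $M(v-v_i)\times M(v)$ and its transpose act by convolution:
\[
\bar f_i:H_*(M(v-v_i),\bC)\to H_*(M(v),\bC),\qquad
\bar e_i:H_*(M(v),\bC)\to H_*(M(v-v_i),\bC).
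\]
Choose signs $\epsilon_i(v)=\pm1$ such that
\begin{equation}\label{eq:signs}
\epsilon_i(v)\,\epsilon_j(v)=(-1)^{\langle v_i,v_j\rangle}\epsilon_i(v-v_j)\,\epsilon_j(v-v_i)
\end{equation}
for all $i,j,v$. Such signs exist. The lattice $\Lambda:=\sum_i\bZ v_i$ is even, so $\langle x,y\rangle=b(x,y)+b(y,x)$ for an integral bilinear form $b$ on $\Lambda$. Pick an element $u$ in each coset of $\Lambda$, and put $\epsilon_i(v):=(-1)^{b(v_i,v-u)}$ for $v\in u+\Lambda$. We define
\begin{alignat*}{2}
f_i&:=\epsilon_i(v)\,\bar f_i&&\text{on }H_*(M(v-v_i),\bC),\\
e_i&:=(-1)^{\langle v_i,v\rangle+1}\epsilon_i(v)\,\bar e_i\qquad&&\text{on }H_*(M(v),\bC),\\
h_i&:=\langle v_i,v\rangle\id&&\text{on }H_*(M(v),\bC).
\end{alignat*}
The operators of \cite{Y2} are given by these formulas with all $\epsilon_i(v)=1$. That choice satisfies \eqref{eq:signs} exactly when all $\langle v_i,v_j\rangle$ are even.

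\begin{thm}\label{thm:action}
Assume \eqref{eq:exceptional} and \eqref{eq:trace}. Then $e_i$ and $f_i$ are locally nilpotent on $\bigoplus_vH_*(M(v),\bC)$, and
\begin{gather}
[h_i,h_j]=0,\quad[h_i,e_j]=-\langle v_i,v_j\rangle e_j,\quad[h_i,f_j]=\langle v_i,v_j\rangle f_j,\label{eq:weights}\\
[e_i,f_j]=\delta_{i,j}h_i,\label{eq:ef}\\
\ad(e_i)^{1+\langle v_i,v_j\rangle}(e_j)=\ad(f_i)^{1+\langle v_i,v_j\rangle}(f_j)=0\quad(i\ne j).\label{eq:serre}
\end{gather}
Thus they define an integrable representation of the derived Kac--Moody algebra with Cartan matrix $(-\langle v_i,v_j\rangle)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:action}}

The relations \eqref{eq:weights} are immediate. For fixed $v$ we have $\nu(v+lv_i)<0$ when $|l|\gg0$, and then $M(v+lv_i)$ is empty. This gives local nilpotence.

Next, \eqref{eq:serre} follows from \eqref{eq:weights} and \eqref{eq:ef}. Let $i\ne j$, and put $s:=\langle v_i,v_j\rangle\ge0$ and $x_k:=\ad(f_i)^k(f_j)$. Those relations give $[e_i,x_k]=k(s+1-k)x_{k-1}$. The space $R:=\bigoplus_lH_*(M(v+lv_i),\bC)$ is a finite sum and is preserved by $e_i$. For $k\gg0$ we have $x_k|_R=0$, as the target moduli spaces are empty. Descending induction on $k$ yields $x_{s+1}|_R=0$. The other relation is proved in the same way.

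It remains to prove \eqref{eq:ef}. On $H_*(M(v-v_j),\bC)$, condition \eqref{eq:signs} gives
\[
[e_i,f_j]=(-1)^{\langle v_i,v\rangle+1}\epsilon_i(v)\epsilon_j(v)\,[\bar e_i,\bar f_j].
\]
So, writing $w:=v-v_j$ and $m:=\langle v_i,w\rangle$, we must show that
\begin{equation}\label{eq:unsigned}
[\bar e_i,\bar f_j]=\delta_{i,j}(-1)^{m-1}m\cdot\id\qquad\text{on }H_*(M(w),\bC).
\end{equation}

Put $Z:=Z_{(j,i)}(v)$ and $Z':=Z'_{(j,i)}(v)$. The convolution of two correspondences $P$ and $P'$ over a smooth projective $M$ is the push-forward of $\Delta_M^!([P]\times[P'])\in A_*(P\times_MP')$. We present both factors as zero schemes over the middle space $M$. By Lemma \ref{lem:dimension} and (F2),
\begin{equation}\label{eq:gysin}
\Delta_M^!([P]\times[P'])=\Delta_M^!\,0_N^!\,[\bP(V_1)\times\bP(V_2)]=0_N^!\,[\bP(V_1)\times_M\bP(V_2)].
\end{equation}
Hence $\bar e_i\bar f_j$ and $\bar f_j\bar e_i$ are given by the cycles $\alpha_*[Z]^\vir$ and $\alpha'_*[Z']^\vir$ on $M(v-v_j)\times M(v-v_i)$, where
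\[
\alpha(\bE,\phi_1,\phi_2)=(\cone\phi_1,\cone\phi_2),\qquad
\alpha'(\bE',\xi_1,\xi_2)=(\ker\xi_2,\ker\xi_1).
\]
The kernels are taken in $\cA$. A point of $Z^\circ\cong Z'^\circ$ gives an exact sequence
\[
0\to\bE\to\bE'\to E_j[1]\oplus E_i[1]\to0,
\]
and $\cone\phi_a$ is the inverse image in $\bE'$ of the $a$-th summand. This is the kernel of the other component of $\xi$. So $\alpha$ and $\alpha'$ agree at every point of $Z^\circ$.

\medskip
(I) Suppose that $i\ne j$. Then $Z=Z^\circ$ and $Z'=Z'^\circ$. By Proposition \ref{prop:key} the two cycles are equal, which proves \eqref{eq:unsigned}.

\medskip
(II) Suppose that $i=j$. Outside $Z^\circ$ and $Z'^\circ$ the two components of $\phi$ or $\xi$ are proportional, so these loci map to the diagonal of $M(w)\times M(w)$. By Proposition \ref{prop:key}, the class $\alpha_*[Z]^\vir-\alpha'_*[Z']^\vir$ vanishes off the diagonal. Its dimension is
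\[
\rk\tau=p_g-1+\langle w-v_i,w+v_i\rangle=\nu(w).
\]
Hence it is a linear combination of the components of the diagonal. Thus $[\bar e_i,\bar f_i]$ acts by a scalar on each component of $M(w)$. This scalar is the degree of $[\bar e_i,\bar f_i](x)$, where $x$ is the class of any point $\bE$ of the component.

We use the following consequence of the computation \eqref{eq:gysin}. If $B$ is smooth and projective and $g:B\to M$ is a morphism, then a correspondence $\bP(C)$ over $M$ sends $g_*[B]$ to the push-forward of $[\bP(g^*C)]^\vir$. When $B$ is a point, $\bP(g^*C)$ is cut out by linear equations. By (F1) its virtual class is then that of a linear subspace of dimension $\rk C-1$, and it is zero if $\rk C\le0$.

On $M(w)$ the ranks of $C_i$ and $C'_i$ are $-m$ and $m$. If $m=0$, then $\bar e_ix=\bar f_ix=0$ and we are done. Otherwise put $r:=|m|$ and $B:=\bP^{r-1}$, and recall that $\chi(E_i,E_i)=2$.
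\begin{itemize}
\item If $m>0$, then $\bar e_ix=0$ and $\bar f_ix=g_*[B]$. Here $g$ classifies a family $\cK$ with $[\cK]=[\cO\boxtimes\bE]+[\cO(1)\boxtimes E_i]$. So $g^*C_i$ has class $\chi_p(\cO\boxtimes E_i,\cK)=2\cO(1)-r\cO$.
\item If $m<0$, then $\bar f_ix=0$ and $\bar e_ix=g_*[B]$. Here $[\cK]=[\cO\boxtimes\bE]-[\cO(-1)\boxtimes E_i]$. So $g^*C'_i$ has class $\chi_p(\cK,\cO\boxtimes E_i[1])=2\cO(1)-r\cO$.
\end{itemize}
In either case, write $[V\to W]$ for the pulled-back complex and $t$ for the hyperplane class of $B$. By (F1) and the definition of Segre classes, the one surviving product, $\bar e_i\bar f_ix$ or $\bar f_i\bar e_ix$, has degree
\[
\int_{\bP(V)}c_{top}(W(1))=\int_B\frac{c(W)}{c(V)}=\int_{\bP^{r-1}}\frac1{(1+t)^2}=(-1)^{r-1}r.
\]
Therefore $[\bar e_i,\bar f_i](x)$ has degree $(-1)^{m-1}m$ for either sign of $m$. This proves \eqref{eq:unsigned} and the theorem.\qed

\begin{rem}
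We proved \eqref{eq:unsigned} as an identity of cycles modulo rational equivalence. So the theorem also holds for the rational Chow groups of the $M(v)$.
\end{rem}

\section{Examples}\label{sect:example}

In this section $X$ is a $K3$ surface and $G=\cO_X$.

\begin{ex}
Let $D_1,\dots,D_n\in\Pic(X)$ be distinct classes orthogonal to $H$. The line bundles $E_i:=\cO_X(D_i)$ satisfy \eqref{eq:exceptional}, and
\[
\langle v_i,v_j\rangle=-2-\tfrac12\bigl((D_i-D_j)^2\bigr).
\]
If $X$ has Picard number at least $2$, these numbers can be arbitrarily large. As soon as one of them is at least $3$, the lattice is indefinite. Theorem \ref{thm:action} still applies, while the hypothesis of \cite[Thm.~3.1]{Y2} fails.
\end{ex}

\begin{ex}\label{ex:sign}
Every even lattice of signature $(1,1)$ is the Picard lattice of a $K3$ surface \cite[Cor.~2.9]{Mo}. Take $\Pic(X)=\bZ H\oplus\bZ D$ with $(H^2)=2$, $(H,D)=0$ and $(D^2)=-6$. No $(-2)$-class is orthogonal to $H$, so after reflections and a change of sign we may assume that $H$ is ample. Put $E_1:=\cO_X$ and $E_2:=\cO_X(D)$. Then $\langle v_1,v_2\rangle=1$, so the lattice is negative definite of type $A_2$.

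Let $\eta\subset X$ be a subscheme of length $4$. Put $w:=v(I_\eta(H))$, and let $x\in H_0(M(w),\bC)$ be the class of the point $I_\eta(H)$. We have $\langle v_1,w\rangle=1$ and $\langle v_2,w\rangle=4$. As in (II), $e_1x=e_2x=0$. By Theorem \ref{thm:action}, $e_2f_2e_1f_1x=4x$. Hence $\bar e_1\bar f_2=\bar f_2\bar e_1\ne0$. If all $\epsilon_i(v)$ are replaced by $1$, the resulting operators satisfy $e_1f_2=-f_2e_1\ne0$. So the signs $\epsilon_i(v)$ cannot be omitted.
\end{ex}

\end{document}
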